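\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\tr}{tr}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
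\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\tM}{\widetilde{M}}

\title[Bernstein--Sato roots: locally quasi-homogeneous divisors in $\mathbb{C}^n$]{Roots of Bernstein--Sato polynomials of locally quasi-homogeneous divisors in $\mathbb{C}^{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the roots of the Bernstein--Sato polynomial of every locally quasi-homogeneous $f \in R=\C[x_1,\dots,x_n]$. There is no restriction on $n$ or on the singular locus, and $f$ need not be reduced. Apart from $-1$, the roots are the negatives of the exponents in certain alternating sums of Hilbert series, one for each local model of $f$. For tame $f$ these are the Hilbert series of the Koszul cohomology of the partial derivatives.

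We then study in arbitrary dimension the theorems that Bath proved for $n=3$. His exact sequence for the dual of $\mathscr{D}[s]f^{s-1}$ and his partial symmetry extend to all reduced locally quasi-homogeneous $f$. His theorem that each degree of $H^0_{\fm}(R/(\partial f))$ gives a root extends to the tame ones, but fails for a quartic in four variables. We also give a closed formula for the roots of every tame hyperplane arrangement, with arbitrary multiplicities on the hyperplanes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R=\C[x_1,\dots,x_n]$, with irrelevant ideal $\fm$ and Weyl algebra $\A$. Throughout, $f\in R$ is \emph{quasi-homogeneous}: the $x_i$ carry positive rational weights $w_i$ for which $f$ is homogeneous, and we scale the weights so that $\deg f=1$. Put $|w|=\sum w_i$, let $J=(\partial f)$ be the Jacobian ideal, and let $D=\{f=0\}\subseteq\C^n$. We call $f$ \emph{locally quasi-homogeneous} if at each $\fx\in D$ there are analytic coordinates, centered at $\fx$, in which $f$ becomes a quasi-homogeneous polynomial $f_\fx$. Any such $f_\fx$ is a \emph{local model}. Our aim is to find the zero set $Z(b_f)$ of the Bernstein--Sato polynomial of such an $f$. Since $-1$ is always a root, we often use $\tb_f=b_f/(s+1)$.

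For a graded vector space $V$ write $h(V)=\sum_a (\dim V_a)t^a$, and for $P=\sum c_at^a$ write $\supp P=\{a\mid c_a\neq0\}$. When $f$ has an isolated singularity, the answer is classical \cite{Mal}:
\begin{equation}\label{eq-isolated}
Z(\tb_f)=-\supp\big(t^{|w|}h(R/J)\big).
\end{equation}

For non-isolated singularities, the known results restrict the number of variables, the singular locus, or the logarithmic derivations. Narv\'aez Macarro \cite{Nar} proved that $b_f$ is symmetric about $-1$ for reduced, locally quasi-homogeneous free divisors. Bath \cite{Bath} treated reduced, locally quasi-homogeneous $f$ in three variables. He described the dual of $\mathscr{D}[s]f^{s-1}$, showed that each degree of $H^0_\fm(R/J)$ gives a root, proved a partial symmetry, and found all the roots for hyperplane arrangements in $\C^3$.

For homogeneous $f$ whose projective hypersurface has only isolated quasi-homogeneous singularities, M.~Saito \cite{SaiIso} also obtains roots from $H^0_\fm(R/J)$. He decides from $h(R/J)$ whether $\alpha$ is a root, provided that none of $\alpha,\alpha-1,\dots$ is a root away from the origin, and he removes this proviso in most cases when $n=3$. Bath and Veys \cite{BV} characterize when $-n/d$ is a root in this setting, where $d$ is the ordinary degree, allowing non-reduced $f$. For certain two-dimensional singular loci, \cite{SaiTwo} computes roots from the differentials of the pole order spectral sequence, under the same proviso.

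We extend \eqref{eq-isolated} to all locally quasi-homogeneous polynomials. Give $s$ and $f^s$ degree zero, and consider the finite graded $R$-modules
\[
N_k=\sum_{|\beta|\le k}R\cdot\partial^\beta f^s\subseteq R[f^{-1},s]f^s .
\]
These are higher order versions of the Jacobian ideal, since $N_1=Rf^s\oplus sJf^{s-1}$. Let $e_p$ be the $p$-th elementary symmetric function of $t^{w_1},\dots,t^{w_n}$. We will see that
\begin{equation}\label{eq-Phi}
\Phi_f(t)=(-1)^nt+(1-t)\sum_{p=0}^n(-1)^{n-p}\,e_p\,h(N_{k+p})
\end{equation}
is independent of $k\gg0$ and is a finite sum of rational powers of $t$. Our main result is:

\begin{theorem}\label{thm-roots}
Let $f\in\C[x_1,\dots,x_n]$ be quasi-homogeneous, not necessarily reduced.
\begin{enumerate}[label=(\alph*)]
\item $Z(\tb_f)=(-\supp\Phi_f)\cup\bigcup_{\fx\in D\setminus\{0\}}Z(\tb_{f,\fx})$.
\item If $f$ is locally quasi-homogeneous, then
\[
Z(\tb_f)=-\bigcup_{\fx\in D}\supp\Phi_{f_\fx}.
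\]
\item If $f$ is locally quasi-homogeneous and tame, then so are its local models, and
\[
\Phi_f=\sum_{p}(-1)^{n-p}\,h\big(H^p(\Omega^\bullet,df\wedge)\big).
\]
\end{enumerate}
\end{theorem}

\noindent Here $\tb_{f,\fx}$ is the local version of $\tb_f$, and $\Omega^\bullet$ denotes the polynomial forms, with $\deg dx_i=w_i$. Tameness is recalled in Definition \ref{def-koszul}; it holds for free divisors and whenever $n\le3$. The sum in (c) is the Euler characteristic of a collection of graded modules, so its terms may cancel. The point is that cancellation never hides a root at all points of $D$ at once.

Next we generalize \cite[Theorem 1.3]{Bath} and \cite[Corollary 3]{SaiIso}, and show that some hypothesis is needed as soon as $n=4$.

\begin{theorem}\label{thm-torsion}
Let $f\in\C[x_1,\dots,x_n]$ be locally quasi-homogeneous and tame. Then
\[
[H^0_\fm(R/J)]_a\neq0\implies -(a+|w|)\in Z(\tb_f).
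\]
This implication fails for the locally quasi-homogeneous quartic $u(x^3+y^3)+vxy(x-y)$.
\end{theorem}

Duality, on the other hand, does not need tameness. The following extends the exact sequence of \cite[Theorem 1.2]{Bath} and the partial symmetry of \cite[Theorem 1.4]{Bath} to all dimensions. Set
\[
\Lambda_f(t)=\frac{t^2\Phi_f(1/t)-\Phi_f(t)}{1-t}.
\]

\begin{theorem}\label{thm-dual}
Let $f\in\C[x_1,\dots,x_n]$ be reduced and locally quasi-homogeneous.
\begin{enumerate}[label=(\alph*)]
\item There is an exact sequence of $\A[s]$-modules
\[
0\to\A[s]f^{-s}\to\Ext^n_{\A[s]}(\A[s]f^{s-1},\A[s])^\ell\to L_f\to0
\]
in which $L_f$ is holonomic over $\A$, and $Z(B(L_f))=\bigcup_{\fx\in D}\supp\Lambda_{f_\fx}$.
\item If neither $-\alpha$ nor $-\alpha-1$ lies in $Z(B(L_f))$, then $\alpha\in Z(b_f)$ if and only if $-2-\alpha\in Z(b_f)$.
\item For every $\alpha\in Z(b_f)$ there is an integer $j\ge0$ with $-2-\alpha-j\in Z(b_f)$.
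\end{enumerate}
\end{theorem}

\noindent Here $(-)^\ell$ changes right modules to left modules, and $B(L_f)$ is the minimal polynomial of $s$ on $L_f$. For $n=3$ we obtain a sharper symmetry than that of \cite{Bath}: $Z(b_f)$ is the union of a set symmetric about $-1$ and the roots given by Theorem \ref{thm-torsion} (Corollary \ref{cor-three}).

Our last result concerns a central arrangement $f=\prod\ell_i^{m_i}$, with the $\ell_i$ pairwise non-proportional. The roots of $b_f$ were known for free arrangements, and those in $[-1,0)$ for tame ones \cite{BathComb,BathNote}. For a flat $W$ of codimension $r_W\geq 1$, let $I_W=\{i\mid \ell_i|_W=0\}$ and $d_W=\sum_{i\in I_W}m_i$. The flat is \emph{dense} if the arrangement $\{\ell_i\}_{i\in I_W}$ in $\C^n/W$ is indecomposable. Choose numbers $(\lambda_i)_{i\in I_W}$ with sum zero and with no nonempty proper subsum zero. Let $C_W$ be the zero scheme of $\sum\lambda_i\,d\ell_i/\ell_i$ on the complement of this arrangement in $\mathbb{P}(\C^n/W)$. It is finite. Let $\rho_W$ be the least $e\geq 0$ such that $C_W$ imposes independent conditions on forms of degree $e$.

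\begin{theorem}\label{thm-arr}
If $f=\prod\ell_i^{m_i}$ defines a tame central arrangement in $\C^n$, then
\[
Z(b_f)=\bigcup_{W\text{ dense}}\Big\{-\frac{k}{d_W}\ \Big|\ k\in\mathbb{Z},\ r_W\le k\le r_W+d_W+\rho_W-1\Big\}.
\]
\end{theorem}

\noindent So in every rank, the non-combinatorial information in the roots is carried by one integer per dense flat.

The method is to study a graded holonomic module through the Euler characteristic of its de Rham complex. The grading separates the eigenvalues of $s$, and a nonzero holonomic module has nonzero Euler characteristic at a general point of its support. Related numerical arguments appear in Loeser and Sabbah's work on determinants of integrals \cite{LS}, and in \cite{GWX}, where characteristic cycle multiplicities of free arrangements are identified with a Hilbert function. We do not determine the multiplicities of the roots, beyond whether $-1$ is simple, and we give no bound on how large $k$ must be in \eqref{eq-Phi}.

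Section 2 contains the commutative algebra. Section 3 treats graded $\A$-modules in general, and Section 4 applies this to $\A f^s$. In Section 5 we compute the dual. Section 6 deduces the statements about roots and ends with examples.

\section{Homogeneity, Tameness and Koszul Cycles}

In this section we express tameness through the Koszul complex of the partial derivatives, and study a complex of symbols built from its cycles. We write $E=\sum w_ix_i\partial_i$, so that $Ef=f$ and $f\in J$, and $dx=dx_1\wedge\dots\wedge dx_n$.

\subsection{Koszul Cycles and Local Models}

\begin{define}\label{def-koszul}
Let $\cZ^p,\cB^p,\cH^p$ be the cycles, boundaries and cohomology of $(\Omega^\bullet,df\wedge)$, graded as subquotients of $\Omega^p$. Let $\Theta$ be the module of derivations killing $f$. Thus $\cZ^0=0$, $\cZ^{n-1}=\{\iota_\delta dx\mid\delta\in\Theta\}$ and $\cH^n=(R/J)dx$. We call $f$ \emph{tame} if the modules of logarithmic forms satisfy $\pdim\Omega^p(\log D)\le p$ for all $p$.
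\end{define}

From $h(\cB^{p+1})=t(h(\Omega^p)-h(\cZ^p))$ and $\sum(-1)^ph(\Omega^p)=1$ we get
\begin{equation}\label{eq-ZH}
\sum_p(-1)^{n-p}h(\cH^p)=(-1)^nt+(1-t)\sum_p(-1)^{n-p}h(\cZ^p).
\end{equation}
If $f$ is reduced, its partial derivatives have no common factor, so $\cZ^1=R\,df$.

\begin{remark}\label{rmk-models} \emph{(Local models)}
\begin{enumerate}[label=(\alph*)]
\item Local quasi-homogeneity is usually required only of the germs of $D$. This is equivalent to our definition. The branches of a quasi-homogeneous germ have quasi-homogeneous equations, so locally $f=ug$ with $u$ a unit and $g$ quasi-homogeneous of degree one, say for weights $w_i'$. The coordinates $u^{w'_i}x_i$ then absorb $u$.
\item The local models of a locally quasi-homogeneous $f$ are locally quasi-homogeneous, and they are reduced or tame if $f$ is. Indeed, these are conditions on analytic germs. They hold for $f_\fx$ near the origin, hence everywhere by the $\C^*$-action.
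\end{enumerate}
\end{remark}

\begin{lemma}\label{lem-tame}
If $g$ is an irreducible factor of $f$, then $(dg/g)\wedge\cZ^p\subseteq\cZ^{p+1}$. Moreover, $f$ is tame if and only if $\pdim\cZ^p\le p-1$ for $1\le p\le n$.
\end{lemma}

\begin{proof}
Let $\eta\in\cZ^p$. Expanding $(df/f)\wedge\eta=0$ over the factors of $f$ shows that $(dg/g)\wedge\eta$ has no pole along $g$. This gives the first claim. It also shows that $f_{\mathrm{red}}^{-1}\cZ^p$ is the kernel of $(df/f)\wedge$ on $\Omega^p(\log D)$. Since $\iota_E$ is a contracting homotopy for $(df/f)\wedge$, we have $\Omega^p(\log D)\simeq\cZ^p\oplus\cZ^{p+1}$ as ungraded modules.
\end{proof}

We use the acyclicity lemma of Peskine and Szpiro \cite{PS} in the following form.

\begin{lemma}\label{lem-acyclic}
Let $C^1\to\dots\to C^n$ be a complex of finite modules over a polynomial ring, with $\pdim C^p\le p-1$. If the $H^p(C^\bullet)$ with $p<n$ are supported in codimension at least $n-1$, then they vanish, and $\pdim H^n(C^\bullet)\le n-1$.
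\end{lemma}

\begin{proof}
Resolve each term and take iterated mapping cones. This replaces $C^\bullet$ by a complex of finite projective modules in degrees $1,\dots,n$. If $\bigoplus_{p<n}H^p(C^\bullet)\neq0$, localize at a minimal prime of its support. We get a free complex of length $n-1$, over a ring of depth at least $n-1$, whose cohomology in degrees $p<n$ has finite length and is not all zero. This contradicts the acyclicity lemma.
\end{proof}

\subsection{A Complex of Symbols}

Let $\xi_i$ be the symbol of $\partial_i$. Let $Y\subseteq T^*\C^n=\operatorname{Spec}R[\xi]$ be the common zero set of the symbols of $\Theta$, and put $Y_0=Y\cap\{f=0\}$.

\begin{lemma}\label{lem-dim}
If $f$ is locally quasi-homogeneous, then $\dim Y_0\le n$.
\end{lemma}

\begin{proof}
Let $\Theta(\fx)$ be the space of values of $\Theta$ at $\fx$, and let $D_r$ be the locally closed subset of $D$ where $\dim\Theta(\fx)=r$. The fibers of $Y_0$ over $D_r$ have dimension $n-r$, so we must show $\dim D_r\le r$.

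At each $\fx\in D$ the local model provides a vector field $E_\fx$, with $E_\fx f=f$ and with an isolated zero at $\fx$. Fix $\fx\in D_r$ and let $\fy\in D_r$ be near $\fx$. Then $E_\fx-E_\fy$ kills $f$, so by flatness it is an analytic combination of elements of $\Theta$. Evaluating at $\fy$ gives $E_\fx(\fy)\in\Theta(\fy)$. Thus $E_\fx$ restricts to a section of a rank $r$ bundle on $D_r$ with an isolated zero, and so $\dim_\fx D_r\le r$.
\end{proof}

For $V\in\{\Omega,\cZ,\cB,\cH\}$, let $V^\bullet[\xi]$ be the complex with differential $\sum\xi_i\,dx_i\wedge$. Then $\cZ^\bullet[\xi]$ and $\cH^\bullet[\xi]$ are the approximation complexes of \cite{HSV}, and $H^n(\cZ^\bullet[\xi])=\Sym(J)dx$. The tame case of the next proposition is essentially Walther's theorem on the Liouville complex \cite[Section 3]{Wal}.

\begin{proposition}\label{prop-symbols}
Let $f$ be locally quasi-homogeneous. The modules $H^p(\cZ^\bullet[\xi])$ with $p<n$, and the kernel of $\Sym(J)\to\bigoplus_kJ^k$, are supported on $Y_0$. If $f$ is tame, they vanish.
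\end{proposition}

\begin{proof}
For $\delta\in\Theta$, the contraction $\iota_\delta$ preserves $\cZ^\bullet$ and is a null-homotopy for multiplication by the symbol of $\delta$. So all cohomology is supported on $Y$. Where $f\neq0$ we have $J=R$ and $\cZ^p=df\wedge\Omega^{p-1}\simeq\bigwedge^{p-1}\Theta^*$. There $\cZ^\bullet[\xi]$ is locally the Koszul complex on $n-1$ independent linear forms in $\xi$. This proves the first claim.

Suppose $f$ is tame. Lemmas \ref{lem-tame}, \ref{lem-acyclic} and \ref{lem-dim} give the vanishing for $p<n$, and $\pdim_{R[\xi]}\Sym(J)\le n-1$. The associated primes of $\Sym(J)$ therefore have height at most $n-1$. Hence no nonzero submodule is supported on $Y_0$.
\end{proof}

\begin{lemma}\label{lem-inject}
Let $f$ be locally quasi-homogeneous and tame, and put $T=H^0_\fm(R/J)$. Then the map $T[\xi]\to\bigoplus_kJ^k/J^{k+1}$ given by $\xi_i\mapsto\partial_if$ is injective.
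\end{lemma}

\begin{proof}
The Koszul complex $\Omega^\bullet[\xi]$ is exact in degrees below $n$. So the sequences $0\to\cZ^{p-1}\to\Omega^{p-1}\to\cB^p\to0$ give injections $H^p(\cB^\bullet[\xi])\hookrightarrow H^p(\cZ^\bullet[\xi])$ for $p\le n$. By Proposition \ref{prop-symbols}, these modules are torsion-free over $R$. For $p<n$, the module $H^p(\cH^\bullet[\xi])$ embeds in $H^{p+1}(\cB^\bullet[\xi])$ and is killed by $J$, so it is zero. We obtain an exact sequence
\[
0\to\cH^1[\xi]\to\dots\to\cH^{n-1}[\xi]\to\cH^n[\xi]\to\Big(\bigoplus_kJ^k/J^{k+1}\Big)dx\to0.
\]
By Lemma \ref{lem-tame}, both $\cZ^p$ and $\cB^p\simeq\Omega^{p-1}/\cZ^{p-1}$ have projective dimension at most $p-1$. Thus $\pdim\cH^p\le p$. In each $\xi$-degree, the image of $\cH^{n-1}[\xi]$ therefore has projective dimension at most $n-1$ over $R$. So it has no $\fm$-torsion, and meets $T[\xi]dx$ trivially.
\end{proof}

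\section{Graded $\A$-modules and Euler Characteristics}

We grade $\A$ by $\deg x_i=w_i=-\deg\partial_i$. A \emph{graded module} will be a finitely generated, $\mathbb{Q}$-graded left $\A$-module. See \cite{HTT} for the standard facts on holonomic modules used below.

\subsection{The Euler Series}

\begin{define}
For a graded module $L$, define $\sigma\colon L\to L$ on homogeneous elements by $\sigma(v)=Ev-\deg(v)v$. The \emph{Euler series} of $L$ is
\[
\chi(L)=\sum_p(-1)^{n-p}h\big(H^p(\Omega^\bullet\otimes_RL,\nabla)\big),
\]
where $\nabla$ is the de Rham differential.
\end{define}

The map $\sigma$ is $\A$-linear, because $[E,P]=\deg(P)P$ for homogeneous $P\in\A$. An $\A$-linear map $\phi$ of degree $c$ satisfies $\sigma\phi=\phi(\sigma-c)$.

\begin{lemma}\label{lem-chi}
The series $\chi(L)$ is well defined and additive in exact sequences.
\begin{enumerate}[label=(\alph*)]
\item If $F_\bullet L$ is a good filtration by graded $R$-submodules, then $\chi(L)=\sum_p(-1)^{n-p}e_p\,h(F_{k+p}L)$ for $k\gg0$. In particular, $\chi(L)$ is a rational function of a root of $t$.
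\item $\chi(R)=(-1)^n$, and $\chi(\A\otimes_RV)=t^{|w|}h(V)$ for every finite graded $R$-module $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter the de Rham complex by the subcomplexes $G_k$ with terms $\Omega^p\otimes F_{k+p}L$. The associated graded complex is the Koszul complex of $\xi_1,\dots,\xi_n$ on $\gr L$. Its cohomology is finite over $R$, so $G_k/G_{k-1}$ is exact for $k\gg0$. Hence $G_k$ computes the de Rham cohomology for $k\gg0$. Its terms are finite graded $R$-modules, which proves that $\chi(L)$ is well defined and gives (a). Additivity follows from the long exact sequence.

The de Rham cohomology of $R$ is $\C$, in degree $0$, and that of $\A$ is $\Omega^n$, in degree $n$. Since $\A$ is flat over $R$, a graded free resolution of $V$ gives (b).
\end{proof}

\subsection{Holonomic Modules}

If $L$ is graded and holonomic, it has finite length and $\sigma$ has a minimal polynomial. We write $L^a$ for the generalized eigenspace of $\sigma$ with eigenvalue $-a$. It is a graded direct summand of $L$.

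\begin{lemma}\label{lem-shift}
A graded holonomic module with an injective or surjective endomorphism of degree $c\neq0$ is zero.
\end{lemma}

\begin{proof}
The endomorphism is bijective. So the finite set of eigenvalues of $\sigma$ is stable under translation by $c$, and must be empty.
\end{proof}

Let $\widehat\Omega^\bullet_\fx$ denote the forms with formal power series coefficients at $\fx$. For an $\A$-module $L$ put
\[
\eu_\fx(L)=\sum_p(-1)^{n-p}\dim H^p(\widehat\Omega^\bullet_\fx\otimes_RL),
\]
whenever these dimensions are finite. This number depends only on the germ at $\fx$ of the analytic $\mathscr{D}$-module attached to $L$.

\begin{proposition}\label{prop-eu}
Let $L$ be a holonomic $\A$-module.
\begin{enumerate}[label=(\alph*)]
\item If $L$ is graded, then each $\eu_0(L^a)$ is defined, and $\chi(L)=\sum_a\eu_0(L^a)\,t^a$.
\item At a general point $\fx$ of any component of the support of $L$, we have $\eu_\fx(L)\neq0$.
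\end{enumerate}
\end{proposition}

\begin{proof}
(a) We may assume $L=L^a$. On the degree $c$ part of $\Omega^\bullet\otimes L$, Cartan's formula reads $\nabla\iota_E+\iota_E\nabla=c+\sigma$. This is invertible unless $c=a$. So the de Rham cohomology lies in degree $a$ and is finite dimensional.

Now use the subcomplexes $G_k$ from the proof of Lemma \ref{lem-chi}. For $k\gg0$ the $R$-linear complexes $G_k/G_{k-1}$ stay exact after completion at $0$. So the completion of $G_k$ computes the cohomology of $\widehat\Omega_0^\bullet\otimes L$. This completion is the product of the graded pieces of $G_k$, all but one of which are exact. Hence the formal and the algebraic de Rham cohomology agree.

(b) Let $S$ be the component. By Kashiwara's equivalence, near a general $\fx\in S$ the module $L$ is the direct image of a flat connection on $S$ of some rank $m>0$. In suitable formal coordinates it becomes a sum of $m$ copies of $\C[[y_1,\dots,y_r]][\partial_{r+1},\dots,\partial_n]$, where $r=\dim S$. Its formal de Rham cohomology is $\C^m$, in degree $n-r$. So $\eu_\fx(L)=(-1)^rm$.
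\end{proof}

\section{The Module Generated by $f^s$}

In this section we identify $\Phi_f$ with an Euler series, and compute it for tame $f$.

Let $N=\A f^s$. This is a graded module with $\sigma=s$, so $N=\A[s]f^s$, and the $N_k$ form a good filtration of it. The map $\tau(g(s)f^s)=g(s+1)f^{s+1}$ is an injective $\A$-linear endomorphism of $N$ of degree one. By \cite{Kas}, $N$ has dimension $n+1$ and $M=N/\tau N$ is holonomic. The minimal polynomial of $s$ on $M$ is $b_f$. Hence its minimal polynomial on $\tM=(s+1)M$ is $\tb_f$.

\subsection{The Series $\Phi_f$}

\begin{proposition}\label{prop-Phi}
Multiplication by $s+1$ induces an isomorphism $N/\A Jf^s\simeq\tM$, and
\[
\chi(\tM)=(-1)^nt+(1-t)\chi(N)=\Phi_f .
\]
In particular, \eqref{eq-Phi} is a finite sum and is independent of $k\gg0$.
\end{proposition}

\begin{proof}
Setting $s=0$ gives a surjection $N\to R$, $Pf^s\mapsto P(1)$, with kernel $N_+=\sum\A\partial_if^s$. We have $\tau N_+=(s+1)\A Jf^s$. If $(s+1)v=\tau v'$ with $v,v'\in N$, then setting $s=-1$ shows $v'\in N_+$, so $v\in\A Jf^s$. This proves the isomorphism. It also gives
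\[
\chi(\A Jf^s)=t\chi(N_+)=t\big(\chi(N)-(-1)^n\big),
\]
whence the first equality. The second is Lemma \ref{lem-chi}(a). Finiteness follows from Proposition \ref{prop-eu}(a).
\end{proof}

For $v\in N_k$, the coefficient of $s^k$ in $v$ lies in $J^kf^{s-k}$. Also $\Theta$ kills $f^s$. So we have surjections
\begin{equation}\label{eq-surj}
\Sym(J)\twoheadrightarrow\gr N\twoheadrightarrow\bigoplus_kJ^k ,
\end{equation}
and $\Ch(N)\subseteq Y$.

\begin{remark} \emph{(Linear type)}
If $J$ is of linear type, both maps in \eqref{eq-surj} are bijective, and $h(N_k)=\sum_{j\le k}t^{-j}h(J^j)$. Then $\Phi_f$ is read off from the Rees algebra of $J$, whether or not $f$ is tame.
\end{remark}

\subsection{A Spencer Complex}

The following is a left module variant of Bath's complex $U_f^\bullet$ \cite[Section 4]{Bath}, with $s$ eliminated by means of $E$.

\begin{define}
Let $\cS^\bullet=\A\otimes_R\cZ^\bullet$, in cohomological degrees $1,\dots,n$, with differential
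\[
P\otimes\eta\mapsto\sum_iP\partial_i\otimes(dx_i\wedge\eta)-P\otimes d\eta .
\]
\end{define}

On $\A\otimes_R\Omega^\bullet$ this formula defines the Koszul complex of right multiplication by the $\partial_i$, and $\cS^\bullet$ is a subcomplex of it. For $\delta\in\Theta$, the differential sends $1\otimes\iota_\delta dx$ to $\delta\otimes dx$. So $P\otimes dx\mapsto Pf^sdx$ is a surjective augmentation $\cS^n\to N\,dx$. Here and below, $L\,dx$ means $L$ with all degrees raised by $|w|$.

\begin{proposition}\label{prop-spencer}
Let $f$ be locally quasi-homogeneous. The cohomology of the augmented complex $\cS^\bullet\to N\,dx\to0$ is holonomic and supported on $D$. If $f$ is tame, this complex is exact, the maps \eqref{eq-surj} are bijective, and
\begin{equation}\label{eq-chiN}
\chi(N)=\sum_p(-1)^{n-p}h(\cZ^p).
\end{equation}
\end{proposition}

\begin{proof}
Filter $\cS^p$ by $F_{k+p-n}\A\otimes\cZ^p$, where $F$ is the order filtration. The associated graded of the augmented complex is $\cZ^\bullet[\xi]\to(\gr N)dx\to0$. By Proposition \ref{prop-symbols} and \eqref{eq-surj}, its cohomology is supported on $Y_0$, and in the tame case it vanishes and \eqref{eq-surj} consists of bijections. So the cohomology of the augmented complex has characteristic variety inside $Y_0$, and is zero in the tame case. Holonomicity follows from Lemma \ref{lem-dim}, and \eqref{eq-chiN} from Lemma \ref{lem-chi}(b).
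\end{proof}

\section{The Dual of $\A[s]f^{s-1}$}

In this section we prove Theorem \ref{thm-dual}(a). Without tameness $\cS^\bullet$ need not be a resolution. However, its extra cohomology is holonomic, and this does not affect the $\Ext$ module we want.

\subsection{Duals of Graded Modules}

For a graded module $L$ put $\DD^jL=\Ext^j_\A(L\,dx,\A)^\ell$. Sides are changed by the transposition that fixes $x_i$ and sends $\partial_i$ to $-\partial_i$. Recall that $\Ch(\DD^jL)\subseteq\Ch(L)$, that $\dim\DD^jL\le2n-j$, and that $\DD^jL=0$ unless $2n-\dim L\le j\le n$; see \cite[Section 2.6 and Appendix D]{HTT}.

\begin{lemma}\label{lem-dual}
The endomorphism $\sigma$ of $L$ induces $-\sigma$ on $\DD^jL$. As rational functions,
\[
\sum_j(-1)^j\chi(\DD^jL)(t)=(-1)^n\chi(L)(1/t).
\]
\end{lemma}

\begin{proof}
Lifting a bigraded free resolution of $\gr L$ gives a finite graded free resolution of $L$, and $\sigma$ commutes with its maps. So we may take $L=\A e$ free, with $\deg e=a$. The dual generator $e^*$ has degree $-a-|w|$. The transpose of $E-a$ is $-E-|w|-a=-(E-\deg e^*)$, which proves the first claim. For the second, compare $\chi(\A e)=t^{a+|w|}/\prod(1-t^{w_i})$ with $\chi(\A e^*)=t^{-a}/\prod(1-t^{w_i})$.
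\end{proof}

\subsection{The Exact Sequence}

\begin{proof}[Proof of Theorem \ref{thm-dual}(a)]
Let $N'=\A[s]f^{s-1}$ and $N^\vee=\DD^{n-1}N'$. Through $\tau$, the $\A$-module $N'$ is $N$ with degrees lowered by one, and $\sigma=s$ on it. Apply $\Ext_{\A[s]}(-,\A[s])$ to
\[
0\to N'\otimes_\C\C[s]\xrightarrow{1\otimes s-\sigma\otimes1}N'\otimes_\C\C[s]\to N'\to0.
\]
With Lemma \ref{lem-dual}, this identifies $\Ext^n_{\A[s]}(N',\A[s])^\ell$ with $N^\vee$, on which $s$ acts as $-\sigma$.

\medskip
\emph{Claim 1: $\DD^jN'=0$ for $j\neq n-1$, and $N^\vee$ has no $f$-torsion.}

As $\dim N'=n+1$, only $j=n-1$ and $j=n$ can occur. The cokernel of $\tau$ on $N'$ is holonomic. So $\tau$ induces a surjective endomorphism of the holonomic module $\DD^nN'$ and an injective endomorphism of $N^\vee$, both of degree one. The $f$-power torsion of $N^\vee$ is a graded submodule preserved by the latter. It has characteristic variety inside $Y_0$, so it is holonomic. Now apply Lemma \ref{lem-shift} twice.

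\medskip
\emph{Claim 2: There is $u\in N^\vee$ of degree zero that generates $N^\vee[f^{-1}]$ over $\A[f^{-1}]$ and has the same annihilator in $\A$ as $f^s$.}

Lower the degrees of $\cS^\bullet$ by one, so that it maps to $N'dx[-n]$, and let $K$ be the cone of this map. By Proposition \ref{prop-spencer}, $H^p(K)$ is holonomic, and it is zero for $p\ge n$. Thus $\Ext_\A^{j+p}(H^p(K),\A)=0$ for all $p$ and all $j\le0$. So $\Hom(K,\A[j])=0$ in the derived category for $j\le0$, and the map
\[
\Ext^{n-1}_\A(N'dx,\A)\to\Hom(\cS^\bullet,\A[-1])
\]
is bijective. Since $f$ is reduced, $\cS^1$ is free on the element $1\otimes df$, which now has degree zero. Let $u$ correspond to the projection $\cS^\bullet\to\cS^1[-1]=\A[-1]$.

Now invert $f$. Then $\cS^\bullet$ becomes a projective resolution, and its first map sends $1\otimes df$ to $\sum\partial_i\otimes(dx_i\wedge df)$. The module $\cZ^2$ becomes isomorphic to $\Omega^1/R\,df$, so its linear functionals are the maps $dx_i\wedge df\mapsto\delta(x_i)$ with $\delta\in\Theta[f^{-1}]$. Hence the localized $\Ext$ module is generated by $u$, with relations $\sum\partial_i\,\delta(x_i)$. After transposing,
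\[
N^\vee[f^{-1}]\simeq\A[f^{-1}]/\A[f^{-1}]\Theta\simeq N[f^{-1}],\qquad u\mapsto f^s .
\]
By Claim 1, $N^\vee$ embeds in its localization, and Claim 2 follows.

\medskip
So $\A u\simeq N$ as graded modules. Since $su=-Eu$, we have $\A u\simeq\A[s]f^{-s}$ over $\A[s]$. The quotient $L_f=N^\vee/\A u$ is supported on $D$. Its characteristic variety lies in $Y_0$, so it is holonomic. Claim 1, Lemma \ref{lem-dual} and Proposition \ref{prop-Phi} give
\begin{equation}\label{eq-Lambda}
\chi(L_f)=-t\,\chi(N)(1/t)-\chi(N)(t)=\Lambda_f .
\end{equation}

Next we check that the analytic germ of $L_f$ at $\fx\in D$ depends only on the germ of $f$. This is clear for $N^\vee$ and for $\mathscr{D}[s]f^{-s}$. On a small ball, take two $\mathscr{D}[s]$-linear maps $\mathscr{D}[s]f^{-s}\to N^\vee$ that are bijective off $D$. On the complement of $D$, which is connected, they differ by an automorphism of $\mathscr{O}[s]f^{-s}$, that is, by a nonzero constant. As $N^\vee$ has no $f$-torsion, they differ by that constant everywhere, and so have the same cokernel.

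Therefore Proposition \ref{prop-eu}(a), applied to the local model, gives
\begin{equation}\label{eq-Lambda-local}
\Lambda_{f_\fx}=\sum_a\eu_\fx(L_f^a)\,t^a .
\end{equation}
Here $L^a_f$ is the generalized eigenspace of $s$ with eigenvalue $a$. Proposition \ref{prop-eu}(b) now gives the formula for $Z(B(L_f))$.
\end{proof}

\begin{proposition}\label{prop-ext}
If $f$ is reduced, locally quasi-homogeneous and tame, then
\[
\Lambda_f=t\sum_{p,q\ge1}(-1)^{p+q+1}h\big(\Ext^q_R(\cZ^p,\Omega^n)\big).
\]
\end{proposition}

\begin{proof}
A graded free resolution shows that $(-1)^nh(V)(1/t)=\sum_q(-1)^qh(\Ext^q_R(V,\Omega^n))$ for every finite graded $R$-module $V$. By \eqref{eq-chiN},
\[
\chi(N)(1/t)=\sum_{p\ge1,\,q\ge0}(-1)^{p+q}h\big(\Ext^q_R(\cZ^p,\Omega^n)\big).
\]
The pairing $\cZ^p\times\cZ^{n+1-p}\to\Omega^n$, $(df\wedge\eta,df\wedge\eta')\mapsto df\wedge\eta\wedge\eta'$, has degree $-1$. It is defined and perfect where $df\neq0$, that is, outside codimension two. The $\cZ^p$ are reflexive, so $h(\Hom(\cZ^p,\Omega^n))=t^{-1}h(\cZ^{n+1-p})$. The terms with $q=0$ therefore add up to $-t^{-1}\chi(N)(t)$. Substitute into \eqref{eq-Lambda}.
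\end{proof}

\section{Consequences for Bernstein--Sato Polynomials}

We now prove the remaining statements of the Introduction.

\subsection{A Formula for All the Roots}

\begin{proof}[Proof of Theorem \ref{thm-roots}]
The formation of $\tM$ commutes with passing to analytic germs, by flatness. So $-a\in Z(\tb_{f,\fx})$ exactly when $\fx$ lies in the support of $\tM^a$, and $-a\in Z(\tb_f)$ exactly when $\tM^a\neq0$.

(a) By Propositions \ref{prop-Phi} and \ref{prop-eu}(a), the coefficient of $t^a$ in $\Phi_f$ is $\eu_0(\tM^a)$. This gives the inclusion $\supseteq$. Conversely, let $-a$ be a root of $\tb_f$ but of no $\tb_{f,\fx}$ with $\fx\neq0$. Then $\tM^a$ has support $\{0\}$, and $\eu_0(\tM^a)\neq0$ by Proposition \ref{prop-eu}(b).

(b) The same two propositions, applied to the local model at $\fx$, give
\begin{equation}\label{eq-Phi-local}
\Phi_{f_\fx}=\sum_a\eu_\fx(\tM^a)\,t^a .
\end{equation}
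In particular, $\Phi_{f_\fx}$ depends neither on the choice of model nor on its weights. By Proposition \ref{prop-eu}(b), $\tM^a\neq0$ if and only if $\eu_\fx(\tM^a)\neq0$ for some $\fx\in D$.

(c) Combine Remark \ref{rmk-models}(b), Proposition \ref{prop-Phi}, \eqref{eq-chiN} and \eqref{eq-ZH}.
\end{proof}

\subsection{Roots from the Torsion of the Milnor Algebra}

\begin{proof}[Proof of Theorem \ref{thm-torsion}]
Let $T=H^0_\fm(R/J)$. We claim that the map
\[
\A\otimes_RT\to N/\A Jf^s\simeq\tM,\qquad P\otimes g\mapsto Pgf^s,
\]
is injective. Let $\sum_{|\beta|\le k}\partial^\beta\otimes g_\beta$ be in the kernel, lift each $g_\beta$ to $R$, and put $v=\sum\partial^\beta g_\beta f^s$. Then $(s+1)v=\tau v'$ for some $v'\in N$, and $v'$ has degree at most $k+1$ in $s$. The maps \eqref{eq-surj} are bijective, so each element of $N_j\setminus N_{j-1}$ has degree exactly $j$ in $s$. Thus $v'\in N_{k+1}$. Comparing the coefficients of $s^{k+1}$ in $(s+1)v=\tau v'$ gives
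\[
\sum_{|\beta|=k}g_\beta\prod_i(\partial_if)^{\beta_i}\in J^{k+1}.
\]
By Lemma \ref{lem-inject}, $g_\beta=0$ in $T$ whenever $|\beta|=k$. The claim follows by induction on $k$.

So $\A\otimes_RT$ is a graded submodule of $\tM$, and its Euler series is $t^{|w|}h(T)$. If $T_a\neq0$, then Proposition \ref{prop-eu}(a) gives $0\neq(\A\otimes_RT)^{a+|w|}\subseteq\tM^{a+|w|}$. The quartic is treated in Example \ref{ex-quartic}.
\end{proof}

\subsection{Symmetry}

\begin{proof}[Proof of Theorem \ref{thm-dual}(b),(c)]
Both statements are trivial for $\alpha=-1$, so let $a=-\alpha\neq1$. By \eqref{eq-Lambda-local}, \eqref{eq-Phi-local} and the definition of $\Lambda$, for all $c$ and all $\fx\in D$ we have
\[
\eu_\fx(\tM^{2-c})-\eu_\fx(\tM^c)=\eu_\fx(L_f^c)-\eu_\fx(L_f^{c-1}).
\]
Under the hypothesis of (b), the right side vanishes for $c=a$. By Proposition \ref{prop-eu}(b), $\tM^a$ and $\tM^{2-a}$ are then both zero or both nonzero.

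For (c), sum over $c=a,a-1,\dots$ to get
\[
\sum_{j\ge0}\eu_\fx(\tM^{2-a+j})=\eu_\fx\Big(L_f^a\oplus\bigoplus_{j\ge0}\tM^{a-j}\Big).
\]
The module on the right is holonomic and nonzero, so the right side is nonzero at some $\fx$. Hence $\tM^{2-a+j}\neq0$ for some $j\geq 0$.
\end{proof}

In the setting of \cite{Bath} our results take the following form.

\begin{corollary}\label{cor-three}
Let $f\in\C[x_1,x_2,x_3]$ be reduced and locally quasi-homogeneous. Put $\mu=t^{|w|}h(R/J)$ and $\mu'=t^{|w|}h(H^0_\fm(R/J))$. Then
\[
\Phi_f=(1-t^{-1})\mu+t^{-1}\prod_i\frac{t^{w_i}-t}{1-t^{w_i}},\qquad\Lambda_f=t^2\mu'(1/t).
\]
Moreover, $Z(b_f)=\Sigma\cup(-\supp\mu')$ for a set $\Sigma$ that is symmetric about $-1$.
\end{corollary}

\begin{proof}
The modules $\cZ^1$ and $\cZ^3$ are free, and $\cZ^2$ is a second syzygy, so $f$ is tame. Only $\cH^2$ and $\cH^3$ can be nonzero. Since $df\wedge$ has degree one,
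\[
\mu-t\,h(\cH^2)=\sum_p(-t)^{3-p}h(\Omega^p)=\prod_i\frac{t^{w_i}-t}{1-t^{w_i}}.
\]
With Theorem \ref{thm-roots}(c) this gives $\Phi_f$. The exact sequence $0\to\cZ^2\to\Omega^2\to\Omega^3(1)\to\cH^3(1)\to0$ and graded local duality give $h(\Ext^1_R(\cZ^2,\Omega^3))=t\mu'(1/t)$. With Proposition \ref{prop-ext} this gives $\Lambda_f$.

By \eqref{eq-Lambda}, $\Lambda_f(t)=t\Lambda_f(1/t)$, so $t\Lambda_f=\mu'$. Hence $t^2\Phi_f(1/t)-\Phi_f(t)=t^2\mu'(1/t)-\mu'(t)$, and $\supp(\Phi_f-\mu')$ is symmetric about $1$. The associated primes of $R/J$ are homogeneous, so the series $\mu'$ of a local model at $\fx\neq0$ is zero. Thus $\supp\Phi_{f_\fx}$ is also symmetric about $1$. By Theorems \ref{thm-roots} and \ref{thm-torsion} we may take
\[
-\Sigma=\{1\}\cup\supp(\Phi_f-\mu')\cup\bigcup_{\fx\in D\setminus\{0\}}\supp\Phi_{f_\fx}.\qedhere
\]
\end{proof}

\subsection{Hyperplane Arrangements}

We compute \eqref{eq-chiN} by giving $\cZ^\bullet$ a different differential. The idea of resolving a critical set by logarithmic forms comes from \cite{CDFV}.

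\begin{proof}[Proof of Theorem \ref{thm-arr}]
Let $W$ be the smallest flat containing $\fx\in D$. Then $\prod_{i\in I_W}\ell_i^{m_i}$ is a local model at $\fx$. Adjoining an unused variable $y$ replaces $\cZ^p$ by $\cZ^p[y]\oplus\cZ^{p-1}[y]dy$. So the induced polynomial on $\C^n/W$ is tame, and passing to it changes \eqref{eq-chiN} only by a sign. Also $-1$ lies in both sides of the asserted equality, because each hyperplane is a dense flat with $r_W=1$ and $\rho_W=0$.

By Theorem \ref{thm-roots}(b) and Proposition \ref{prop-Phi}, it now suffices to take $f$ essential and tame, and $W=\{0\}$, and to prove the following. Write $d=d_W$, $\rho=\rho_W$ and $z=t^{1/d}$, with all weights equal to $1/d$. Then $(1-t)\chi(N)$ is zero if the arrangement is decomposable, and otherwise involves exactly the powers $z^n,\dots,z^{n+d+\rho-1}$.

Let $\omega=\sum\lambda_i\,d\ell_i/\ell_i$. By Lemma \ref{lem-tame}, $(\cZ^\bullet,\omega\wedge)$ is a complex whose maps have degree zero. Its top cohomology is $(R/I)dx$, where $I=\omega(\Theta)$, and contraction along $\Theta$ shows that $I$ kills all its cohomology. The logarithmic derivations form the module $\Theta\oplus RE$, and $\omega(E)=0$. So $\omega(\theta)\in I$ for every logarithmic $\theta$.

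Let $0\neq\fx\in D$, and let $g$ be the product of the $\ell_i$ that do not vanish at $\fx$. The derivation $\theta=g\sum(x_j-\fx_j)\partial_j$ is logarithmic, and
\[
\omega(\theta)(\fx)=g(\fx)\sum_{\ell_i(\fx)=0}\lambda_i\neq0 .
\]
Off $D$, the ideal $I$ is generated by the coefficients of $\omega$. Thus $\operatorname{Proj}R/I=C_W$. This scheme is projective and lies in an affine variety, so it is finite. By Lemma \ref{lem-acyclic}, the complex resolves $(R/I)dx$, and $\pdim R/I\le n-1$. Therefore $\chi(N)=z^nh(R/I)$, and either $I=R$ or $R/I$ is Cohen--Macaulay of dimension one.

If the arrangement is decomposable, then $\omega$ takes a nonzero constant value on the Euler field of one factor, so $I=R$. Conversely, if $I=R$, there is a linear vector field $\theta$ with $\theta\ell_i=c_i\ell_i$ and $\sum c_i\lambda_i=1$. The $c_i$ are not all equal, and the eigenspaces of $\theta$ on linear forms decompose the arrangement.

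In the indecomposable case, then, $R/I$ is the homogeneous coordinate ring of $C_W\neq\emptyset$. Its quotient by a linear nonzerodivisor is a standard graded Artinian algebra. The Hilbert series of this algebra is $a_0+a_1z+\dots+a_\rho z^\rho$, with all $a_e>0$. Hence
\[
(1-t)\chi(N)=z^n(1+z+\dots+z^{d-1})(a_0+a_1z+\dots+a_\rho z^\rho).\qedhere
\]
\end{proof}

\subsection{Examples}

The first example makes Theorem \ref{thm-roots} explicit for free divisors. The other two show that tameness cannot be dropped from Theorem \ref{thm-torsion} or from Theorem \ref{thm-roots}(c).

\begin{example} \emph{(Free divisors)}
Let $f$ be reduced, locally quasi-homogeneous and free, and let $c_2,\dots,c_n$ be the degrees of a homogeneous basis of $\Theta$. Contraction gives $\cZ^{n-i}\simeq(\bigwedge^i\Theta)dx$, since these modules are reflexive and agree where $df\neq0$. So
\[
\Phi_f=(-1)^nt+(1-t)\,t^{|w|}\,\frac{\prod_{j=2}^n(1-t^{c_j})}{\prod_{i=1}^n(1-t^{w_i})}.
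\]
For the swallowtail, $w=(2,3,4)/12$ and $(c_2,c_3)=(1,2)/12$. This gives $\Phi_f=t^{3/4}-t^{5/6}-t^{7/6}+t^{5/4}$. The cuspidal edge contributes $-t^{5/6}-t^{7/6}$ and the double curve contributes $-t$. So $-Z(\tb_f)=\{\frac34,\frac56,1,\frac76,\frac54\}$.
\end{example}

\begin{example}\label{ex-quartic} \emph{(A quartic in $\C^4$)}
Let $f=u(x^3+y^3)+vxy(x-y)$. The two binary cubics are coprime, so $df\neq0$ off the plane $x=y=0$. No nonzero member of their pencil is a cube $(px+qy)^3$, since that would require $p^3=q^3$ and $p^2q=-pq^2$.

Consider a point $(0,0,u_0,v_0)\neq0$, and make linear changes of $x,y$ with coefficients holomorphic in $u,v$. If the cubic at $(u_0,v_0)$ has three distinct roots, $f$ becomes $xy(x+y)$. Otherwise it has one simple root. Take the corresponding linear factor as $y$, complete the square in the other factor, and rescale. Then $f=y(x^2+\Delta(u,v)y^2)$ with $\Delta(u_0,v_0)=0$. Since $df\neq0$ at the point $(x,y)=(0,1)$ above $(u_0,v_0)$, we have $d\Delta\neq0$ there. So $z=\Delta$ is a coordinate.

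Thus $f$ is locally quasi-homogeneous, and its local models are
\[
x,\qquad xy(x+y),\qquad y(x^2+zy^2),\qquad f .
\]
These are homogeneous of degrees $1,3,5,5$ for positive integer weights. For the third use the weights $(2,1,2)$ on $(x,y,z)$, and for the last use $(1,1,2,2)$ on $(x,y,u,v)$. By \eqref{eq-Phi} and Theorem \ref{thm-roots}(b), $Z(b_f)\subseteq\frac1{15}\mathbb{Z}$.

The Jacobian ideals of the second and third models contain $(x,y)^3$, and our coordinate changes preserve the ideal $(x,y)$. So in the original coordinates, $x^3$ lies in $J$ locally at every point other than $0$. Setting $u=v=0$ shows $x^3\notin J$. With all weights equal to $1/4$, we conclude that $[H^0_\fm(R/J)]_{3/4}\neq0$. But $-7/4$ is not a root of $b_f$.
\end{example}

\begin{example} \emph{(The determinant)}
Let $f=\det X$ for a generic $3\times3$ matrix $X$. Its local models are generic determinants, so it is locally quasi-homogeneous. By Cayley's identity, $-3$ is a root of $b_f$ at the origin and nowhere else. So $t^3$ occurs in $\Phi_f$. We show that the sum in Theorem \ref{thm-roots}(c) equals $-t^2$.

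The group $\mathrm{SL}_3\times\mathrm{SL}_3$ fixes $f$. By Cartan's formula it acts trivially on the cohomology of $(\cZ^\bullet,d)$, so only invariant forms contribute to $\sum(-1)^{9-p}h(\cZ^p)$. A homogeneous invariant form is a power of $f$ times a bi-invariant form on $\mathrm{GL}_3$. The bi-invariant forms make up the exterior algebra on $\omega_j=\tr\big((X^{-1}dX)^j\big)$ for $j=1,3,5$, with $\omega_1=df/f$. Those killed by $df\wedge$ are spanned by
\[
\omega_1,\qquad\omega_1\omega_3,\qquad\omega_1\omega_5,\qquad\omega_1\omega_3\omega_5,
\]
which are $p$-forms for $p=1,4,6,9$. We claim that their pole orders along $D$ are $1,2,3,3$.

The partial derivatives of $f$ are linearly independent, so for $p<9$ no nonzero element of $\cZ^p$ has constant coefficients. Hence $\cZ^p$ lives in degrees greater than $p/3$ for $p<9$, and $\cZ^9$ in degrees at least $3$. This gives the lower bounds.

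Near a matrix of rank two, write $X=P\operatorname{diag}(1,1,f)\,Q$ with $P,Q$ holomorphic and invertible. Then $X^{-1}dX$ is conjugate to a matrix $(\theta_{ij})$ of one-forms. Modulo $\omega_1$, only $\theta_{31}$ and $\theta_{32}$ have poles, and these are simple. Each occurs at most once in a nonzero product, and no term $\theta_{ij}\theta_{jk}\theta_{ki}$ of $\omega_3$ contains both. This gives the upper bounds.

By \eqref{eq-ZH}, the sum in Theorem \ref{thm-roots}(c) is $-t+(t-t^2-t^3+t^3)=-t^2\neq\Phi_f$.
\end{example}

\end{document}
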